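# Eigenbundles and Koszul homology of $K$-invariant Hilbert modules on bounded symmetric domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Upmeier described the joint eigenspaces of Hilbert modules that complete an ideal generated by a single $K$-type. We determine them for every $K$-invariant ideal, which proves his conjecture on the normal projection. We also compute the hermitian metric on every stratum and the span of the limits of kernel functions. For a class of norms including all weighted Bergman norms, we prove that equivariant polynomial matrices have closed range, and we identify the whole Koszul homology at every point of the domain.

## 1. Introduction

### Setting

Let $E$ be an irreducible hermitian Jordan triple of rank $r$ with characteristic multiplicity $a$. Let $D$ be its open unit ball, $K$ the identity component of its automorphism group, and $\widehat K$ the complexification of $K$. The polynomial algebra decomposes as $P=\bigoplus_\mu P^\mu$ over partitions $\mu=(\mu_1,\dots,\mu_r)$, which we order by inclusion of diagrams. Write $(\cdot|\cdot)_F$ for the Fischer inner product, antilinear on the left, and $\mathcal E^\mu$ for the Fischer kernel of $P^\mu$. Let $\mathcal M_\zeta$ be the maximal ideal at $\zeta$, and $\mathbb C_\zeta=P/\mathcal M_\zeta$.

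Fix a nonzero $K$-invariant ideal $I=\bigoplus_{\mu\in S}P^\mu$. Let $H$ be a reproducing kernel Hilbert space of holomorphic functions on $D$ that contains $I$ densely, has a $K$-invariant norm, and has bounded coordinate multipliers $T=(T_1,\dots,T_d)$. Its kernel is
$$\mathcal K=\sum_{\mu\in S}a_\mu\mathcal E^\mu,\qquad\text{where } (\cdot|\cdot)_F=a_\mu(\cdot|\cdot)_H\text{ on }P^\mu .$$
The joint eigenspace at $\zeta\in D$ is $H_\zeta=\bigcap_j\ker(T_j-\zeta_j)^*$.

A point $\zeta$ of rank $\ell$ is a positive combination of $e_1,\dots,e_\ell$ for some frame $e_1,\dots,e_r$. Put $c=e_1+\dots+e_\ell$. Let $U,V,W$ be the Peirce $2$-, $1$- and $0$-spaces of $c$, and write $z=u+v+w$ accordingly. The *normal projection* is
$$\pi_\zeta:P\to P_W,\qquad(\pi_\zeta f)(w)=f(\zeta+w).$$
Put $\mu^*=(\mu_{\ell+1},\dots,\mu_r)$ and
$$S_\ell=\{\mu^*:\mu\in S\},\qquad A_\ell=\{\text{minimal elements of }S_\ell\},\qquad I_W=\bigoplus_{\beta\in S_\ell}P_W^\beta .$$
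Let $J^\lambda$ be the ideal generated by $P^\lambda$. If $I=\sum_{\lambda\in\Lambda}J^\lambda$, then $I_W=\sum_{\lambda\in\Lambda}J_W^{\lambda^*}$ by (F3) below.

### Previous results

Duan and Guo [DG] determined $H_\zeta$ for prime ideals at smooth points. For invariant ideals, the best results I know are Upmeier's.

* For $I=J^\lambda$, he proved $I/\mathcal M_cI\cong P_W^{\lambda^*}$ [U3]. He constructed $H_\zeta$ from iterated limits of rescaled kernel functions [U4, Theorem 4.5] and gave a Borel–Weil realization [U4, §5].
* For general $I$, he determined the fibre at the origin [U4, Theorem 2.6]. At the end of [U4, §2] he conjectured that $\pi_c$ induces an isomorphism $I/\mathcal M_cI\to I_W/\mathcal M_0I_W$.

Misra and Upmeier [MU] studied the hermitian geometry for the partition $(1,\dots,1)$ on Kepler varieties. For $I=P$, the Cowen–Douglas property of the weighted Bergman spaces is proved in [GKP]. The recent solutions of the Arveson–Douglas problem [BD, DFT] concern the ball, where the only nonzero invariant ideals are the powers of $\mathcal M_0$.

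### New results

**Theorem A.** For every $\zeta\in E$ we have $\pi_\zeta I=I_W$ and
$$\operatorname{Tor}^P_i(I,\mathbb C_\zeta)\cong\operatorname{Tor}^{P_W}_i(I_W,\mathbb C_0)\qquad(i\ge0).$$
For $i=0$ the isomorphism is induced by $\pi_\zeta$. Thus Upmeier's conjecture holds, and $I/\mathcal M_\zeta I\cong\bigoplus_{\alpha\in A_\ell}P_W^\alpha$.

The proof uses the Schur complement $s(z)\in W$, defined in §3. For block matrices it is $w-v_{21}u^{-1}v_{12}$. For matrix spaces, localizing invariant ideals in this way is a standard device of commutative algebra; see [BCRV, BS]. The argument here covers all triples at once. The main contribution lies in the three analytic theorems that follow.

For a partition $(\nu,\alpha)$ whose first $\ell$ rows form $\nu$, let $\alpha'$ be the conjugate of $\alpha$ and put
$$\kappa(\nu,\alpha)=\prod_{i=1}^{\ell}\prod_{j=1}^{\alpha_1}\frac{\nu_i-j+1+\frac a2(\ell-i)}{\nu_i-j+1+\frac a2(\ell-i+\alpha'_j)},$$
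$$F_\alpha(u,\zeta)=\sum_{\nu:\,(\nu,\alpha)\in S}a_{(\nu,\alpha)}\,\kappa(\nu,\alpha)\,\mathcal E_U^\nu(u,\zeta).$$

**Theorem B.** Let $\zeta\in D$ have rank $\ell$. For $\alpha\in A_\ell$ and $\phi\in P_W^\alpha$, the expression
$$(\Theta_\zeta\phi)(z)=F_\alpha(u,\zeta)\,\phi(s(z))$$
is a series of polynomials converging in $H$. There is an orthogonal decomposition
$$H_\zeta=\bigoplus_{\alpha\in A_\ell}\Theta_\zeta P_W^\alpha,\qquad\|\Theta_\zeta\phi\|_H^2=F_\alpha(\zeta,\zeta)\,\|\phi\|_F^2 .$$

Let $D_\ell$ be the manifold of points of rank $\ell$ in $D$, and $\mathcal N$ its normal bundle. The spaces $P^\alpha_W$ form a holomorphic subbundle $\mathcal P^\alpha\subset\operatorname{Sym}^{|\alpha|}\mathcal N^*$. The bundle over $D_\ell$ with fibres $H/\overline{\mathcal M_\zeta H}$ is holomorphically isometric to
$$\bigoplus_{\alpha\in A_\ell}\Big(\mathcal P^\alpha,\ F_\alpha(\zeta,\zeta)^{-1}\|\cdot\|_F^2\Big).$$

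Consequently its curvature is $\bigoplus_\alpha(R^\alpha+\partial\bar\partial\log F_\alpha)$, where $R^\alpha$ is the curvature of the Fischer metric and does not depend on $H$. Upmeier's Borel–Weil theorem applies to each summand.

Call $\alpha\in S_\ell$ *exposed* if it minimizes $\beta\mapsto t\cdot\beta$ on $S_\ell$ for some $t$ with $0<t_1\le\dots\le t_{r-\ell}$. Exposed elements belong to $A_\ell$.

**Theorem C.** Let $\zeta\in D$ have rank $\ell<r$. The limits of the lines $\mathbb C\mathcal K_z$, as $z\to\zeta$ with $\mathcal K_z\ne0$, span exactly $\bigoplus_{\alpha\text{ exposed}}\Theta_\zeta P_W^\alpha$.

This space can be smaller than $H_\zeta$ (see §7), so the limit method of [U4] cannot give Theorem B in general.

Call a positive function $\rho$ on a set of partitions *subexponential* if for every $\varepsilon>0$ there is $C_\varepsilon$ such that
$$\rho_\mu\le C_\varepsilon e^{\varepsilon|\mu-\lambda|}\rho_{\lambda}\quad\text{for all }\mu,\lambda,$$
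where $|\cdot|$ is the $\ell^1$-norm. Call $H$ *tempered* if $a_\mu/(\mu_1!\cdots\mu_r!)$ is subexponential on $S$. Examples are the closures of $I$ in the spaces $\mathcal H_\sigma$ with kernel $\Delta(z,w)^{-\sigma}$, for all $\sigma>\frac a2(r-1)$. These include the Hardy space and all weighted Bergman spaces.

**Theorem D.** Let $H$ be tempered.

1. Let $X,Y$ be finite-dimensional unitary $K$-modules and $M:E\to\operatorname{Hom}(X,Y)$ an equivariant polynomial map. Then $M:H\otimes X\to H\otimes Y$ has closed range.
2. For every $\zeta\in D$ the tuple $T-\zeta$ is Fredholm, and its Koszul homology is
$$H_i(T-\zeta;H)\cong\operatorname{Tor}_i^{P_W}(I_W,\mathbb C_0)\qquad(i\ge0).$$

In particular $\mathcal M_\zeta H$ is closed. Also, if $p_1,\dots,p_m$ generate $I$, then the closure of $I$ in $\mathcal H_\sigma$ equals $p_1\mathcal H_\sigma+\dots+p_m\mathcal H_\sigma$. Indeed, this sum does not depend on the generators, and part 1 applies when they form a basis of a $K$-module. For rectangular matrices, the Tor spaces in part 2 are described in [RW, Hu].

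## 2. Facts used

Write $L(x,y)z=\{xyz\}$, normalized so that $\{ccc\}=2c$ for tripotents.

**(F1)** [L, FK2]. The operators $L(x,y)$ span the Lie algebra $\mathfrak k$ of $\widehat K$, and
$$[Z,L(x,y)]=L(Zx,y)-L(x,Z^*y)\qquad(Z\in\mathfrak k).$$
The $\widehat K$-orbits are the sets of fixed rank. The Peirce rules are $\{E_iE_jE_k\}\subset E_{i-j+k}$ and $L(U,W)=L(W,U)=0$.

The subtriples $U,W$ are irreducible of ranks $\ell,r-\ell$, with the same $a$ when their rank is at least two. The space $U$ is a Jordan algebra with unit $c$. For $u$ in the set $U^\times$ of invertible elements, $L(u,c)$ is invertible on $V$.

**(F2)** [U1, U2, FK2]. Let $N_j$ be the Jordan determinant of the Peirce $2$-component for $e_1+\dots+e_j$, with $N_0=1$. Put $N^\mu=\prod_jN_j^{\mu_j-\mu_{j+1}}$. The $P^\mu$ are irreducible and pairwise inequivalent. For a suitable Borel subgroup, with unipotent radical $B_u$, the highest weight vector of $P^\mu$ is $N^\mu$. Thus $P^{B_u}=\mathbb C[N_1,\dots,N_r]$, and the weights of the $N_j$ are linearly independent. Moreover
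$$h(\mu):=\|N^\mu\|_F^2=\prod_{j}\big(1+\tfrac a2(r-j)\big)_{\mu_j}\prod_{i<j}\frac{(1+\frac a2(j-i-1))_{\mu_i-\mu_j}}{(1+\frac a2(j-i))_{\mu_i-\mu_j}}.\tag{1}$$
Cancelling row by row gives the hook form
$$h(\mu)=\prod_{(i,j)\in\mu}\big(\mu_i-j+1+\tfrac a2(\mu_j'-i)\big).$$
Hence $\kappa(\nu,\alpha)=h(\nu)h(\alpha)/h(\nu,\alpha)$.

**(F3)** [U3]. $J^\lambda=\bigoplus_{\mu\supseteq\lambda}P^\mu$. Consequently $\mathcal M_0I$ is the sum of the nonminimal types of $I$.

**(F4)** [FK1]. The space $\mathcal H_\sigma$ has coefficients $(\sigma)_\mu=\prod_j(\sigma-\frac a2(j-1))_{\mu_j}$. The Bergman space $L_a^2(D)$, with normalized measure, is $\mathcal H_{\sigma_0}$, where $\sigma_0$ is the genus.

**(F5)** [EP, Chapter 8]. On the Bergman space of a bounded pseudoconvex domain, the Koszul complex of $T-\zeta$ at an interior point is exact in positive degrees. Evaluation at $\zeta$ identifies its zeroth homology with $\mathbb C$.

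## 3. Proof of Theorem A

For $y\in V$ put $n_y=\exp L(y,c)\in\widehat K$. By the Peirce rules,
$$n_y(u+w)=u+v+\big(w+\tfrac12\{ycv\}\big),\qquad v=L(u,c)y .$$
By (F1), the map
$$\Phi:U^\times\times V\times W\to\{N_\ell\ne0\},\qquad\Phi(u,y,w)=n_y(u+w),$$
is therefore an isomorphism of affine varieties. The last component of its inverse is the *Schur complement*
$$s(z)=w-\tfrac12\{\,L(u,c)^{-1}v,\ c,\ v\,\}.$$
Since $\Phi(u,y,w)$ has rank $\ell+\operatorname{rank}w$, the rank-$\ell$ stratum is locally $\{s=0\}$. Its tangent space at $\zeta$ is $U\oplus V$.

**Lemma 1.** Each $N_j$ is invariant under all $n_y$, and $N^{(\nu,\alpha)}(z)=N_U^\nu(u)\,N_W^\alpha(s(z))$.

*Proof.* For $j\le\ell$, the polynomial $N_j$ depends only on $u$, which $n_y$ does not change.

Let $j>\ell$ and $e=e_1+\dots+e_j$. Then $V=(V\cap E_1(e))\oplus(V\cap E_2(e))$. It suffices to show that the vector field $L(y,c)$ kills $N_j$ for $y$ in either summand. In the first case its values lie in $E_1(e)\oplus E_0(e)$, and $N_j$ is constant in these directions. In the second case it preserves the Peirce spaces of $e$ and restricts to a nilpotent element of the structure algebra of $E_2(e)$. It acts on the determinant by a scalar, which must be zero.

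Thus $N_j(z)=N_j(u+s(z))$. The formula now follows from $N_{\ell+j}(u+w)=N_\ell(u)N^W_j(w)$. ∎

Let $R=\mathbb C[U^\times\times V]$, and let $\widetilde I\subset R\otimes P_W$ correspond to $I[N_\ell^{-1}]$ under $\Phi$. We claim that
$$\widetilde I=R\otimes I_W.\tag{2}$$

Put $J=\pi_cI$, an ideal of $P_W$. The group generated by $\exp L(U,U)$ is transitive on $U^\times$ and fixes $W$ pointwise. So for each $x=(u,y)$ there is $g\in\widehat K$ with $\Phi(x,w)=g(c+w)$ for all $w$. Since $I$ is $\widehat K$-invariant, evaluation at $x$ maps $\widetilde I$ onto $J$. In particular $\pi_\zeta I=J$.

As this holds for every $x$, we have $\widetilde I\subset R\otimes J$. The quotient $Q=(R\otimes J)/\widetilde I$ is finitely generated over $R\otimes P_W$, and $Q=\mathfrak m_xQ$ for every maximal ideal $\mathfrak m_x$ of $R$. By Nakayama's lemma $Q$ vanishes at every point $(x,w)$. Hence $\widetilde I=R\otimes J$.

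The group generated by $\exp L(W,W)$ fixes $c$, so $J$ is $K_W$-invariant. If $(\nu,\beta)\in S$, then $N_W^\beta=\pi_cN^{(\nu,\beta)}\in J$. Conversely, let $N_W^\beta\in J$. Then $N_W^\beta\circ s\in I[N_\ell^{-1}]$, so for large $m$
$$N^{(m,\dots,m,\beta)}=N_\ell^m\cdot(N_W^\beta\circ s)\in I .$$
Thus $J=I_W$, which proves (2).

Tor at $\zeta$ is unchanged by inverting $N_\ell$. If $G_\bullet$ is a free resolution of $I_W$, then $R\otimes G_\bullet$ resolves $\widetilde I$. Its fibre at $(\zeta,0,0)$ is the fibre of $G_\bullet$ at $0$. This gives the isomorphisms of Theorem A, induced by $\pi_\zeta$ when $i=0$. The last assertion is (F3) for $W$. ∎

## 4. Proof of Theorem B

Grade $P$ by giving linear forms on $U,V,W$ the *levels* $2,1,0$. The level spaces are the eigenspaces of the vector field $L(c,c)$, and they are Fischer orthogonal.

**Lemma 2.** Let $\mu=(\nu,\alpha)$ be a partition.

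1. All levels occurring in $P^\mu$ are at most $2|\nu|$.
2. For $\phi\in P_W^\alpha$, the function $\Psi(z)=\mathcal E_U^\nu(u,\zeta)\,\phi(s(z))$ belongs to $P^\mu$, and
$$(\phi|\pi_\zeta f)_F=\kappa(\nu,\alpha)\,(\Psi|f)_F\qquad(f\in P^\mu).$$

*Proof.* Grade $\mathfrak k=\bigoplus\mathfrak k_m$ by the eigenvalues of $\operatorname{ad}L(c,c)$. If $Z\in\mathfrak k_{-m}$ with $m>0$, then $Z^*c=0$, so (F1) gives $mZ=L(Zc,c)$. This vanishes for $m\ge2$. Hence
$$\mathfrak k=\mathfrak k_{-1}\oplus\mathfrak k_0\oplus\mathfrak k_1,\qquad\mathfrak k_{-1}=L(V,c).$$

By Lemma 1, $N^\mu$ is killed by $\mathfrak k_{-1}$ and has level $2|\nu|$. The action of $\mathfrak k_1$ on polynomials lowers the level. The Poincaré–Birkhoff–Witt theorem now gives part 1. It also shows that the subspace $P^\mu_{\rm top}$ of level $2|\nu|$ is the $\mathfrak k_0$-module generated by $N^\mu$. This module is killed by $\mathfrak k_{-1}$, so its elements satisfy $f(z)=f(u+s(z))$.

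The image of $\mathfrak k_0$ in $\mathfrak{gl}(U)\oplus\mathfrak{gl}(W)$ is the sum of the two structure algebras. It is contained in that sum because $\mathfrak k_0$ is spanned by derivations preserving $U$ and $W$. It contains that sum because $L(U,U)$ kills $W$ and $L(W,W)$ kills $U$. Therefore restriction to $U\oplus W$ is an isomorphism of irreducible $\mathfrak k_0$-modules
$$P^\mu_{\rm top}\to P_U^\nu\otimes P_W^\alpha,$$
with inverse $p\otimes\phi\mapsto p(u)\phi(s(z))$. By Schur's lemma it multiplies Fischer inner products by a constant. Testing on $N^\mu$ shows that the constant is $h(\nu)h(\alpha)/h(\mu)=\kappa(\nu,\alpha)$.

For $f\in P^\mu_{\rm top}$ we obtain
$$(\phi|\pi_\zeta f)_F=\big(\mathcal E_U^\nu(\cdot,\zeta)\otimes\phi\ \big|\ f|_{U\oplus W}\big)_F=\kappa(\nu,\alpha)(\Psi|f)_F .$$
If $f\in P^\mu$ has lower level, then every term of $f|_{U\oplus W}$ has degree greater than $|\alpha|$ in $w$. In that case both sides of the asserted identity vanish. ∎

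Since $I$ is dense and the multipliers are bounded, $H_\zeta=(\mathcal M_\zeta I)^\perp$. By Theorem A, the linear functionals on $I$ that vanish on $\mathcal M_\zeta I$ are exactly
$$f\mapsto(\phi|\pi_\zeta f)_F,\qquad\phi\in\bigoplus_{\alpha\in A_\ell}P_W^\alpha .$$
Each evaluates a constant coefficient differential operator at $\zeta$, so it is bounded on $H$. Thus $H_\zeta$ consists of the vectors representing these functionals.

Let $\alpha\in A_\ell$, $\phi\in P_W^\alpha$, $\mu\in S$ and $f\in P^\mu$. Theorem A for $J^\mu$ gives $\pi_\zeta f\in J_W^{\mu^*}$. If $\mu^*\ne\alpha$, then $\alpha\not\supseteq\mu^*$ by minimality, so $(\phi|\pi_\zeta f)_F=0$. If $\mu=(\nu,\alpha)$, then Lemma 2 gives
$$(\phi|\pi_\zeta f)_F=\big(a_\mu\kappa(\nu,\alpha)\Psi\,\big|\,f\big)_H .$$
So the $K$-components of the representing vector are precisely the terms of $\Theta_\zeta\phi$. The series therefore converges in $H$, and
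$$(\Theta_\zeta\phi|f)_H=(\phi|\pi_\zeta f)_F\qquad(f\in I).\tag{3}$$

Different $\alpha$ involve disjoint sets of $K$-types, which gives orthogonality. Apply (3) to the terms of $\Theta_\zeta\phi$ and use $s(\zeta+w)=w$. This gives the norm formula.

It follows that the quotient norm of the class of $f\in I$ is
$$\|[f]\|^2=\sum_{\alpha\in A_\ell}\frac{\|(\pi_\zeta f)^\alpha\|_F^2}{F_\alpha(\zeta,\zeta)},$$
where the superscript denotes the $P_W^\alpha$-component. Lemma 2 with $\alpha=0$ gives $\mathcal E^\nu_U(\zeta,\zeta)=\mathcal E^{(\nu,0)}(\zeta,\zeta)$. So $F_\alpha(\zeta,\zeta)$ is a sum of squared moduli of polynomials in $\zeta$. It is locally bounded on $D_\ell$ by (3) and Cauchy's estimates, and hence is real analytic there.

It remains to show that $\zeta\mapsto(\pi_\zeta f)^\alpha$ is a holomorphic section of $\operatorname{Sym}^{|\alpha|}\mathcal N^*$. We may assume $f\in P^\mu$. If $\mu^*\neq\alpha$, the section is zero. If $\mu^*=\alpha$, then (2) for $J^\mu$ shows that $f$ vanishes to order at least $|\alpha|$ along $D_\ell$. Its Taylor term of degree $|\alpha|$ is then a holomorphic section of $\operatorname{Sym}^{|\alpha|}\mathcal N^*$, and this term is $(\pi_\zeta f)^\alpha$. These sections span $P_W^\alpha$ at every point, so $\mathcal P^\alpha$ is a holomorphic subbundle. ∎

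## 5. Proof of Theorem C

Let $(\phi_i)$ be a Fischer orthonormal basis of $\bigoplus_{\alpha\in A_\ell}P_W^\alpha$, and put
$$k_w=\sum_i\overline{\phi_i(w)}\,\phi_i=\sum_{\alpha\in A_\ell}\mathcal E_W^\alpha(\cdot,w).$$
We first prove an explicit version of the kernel decomposition of [BMP]. For $z$ near $\zeta$,
$$\|\mathcal K_z-\Theta_\zeta k_{s(z)}\|_H\le C\,|z-\zeta|\,\|k_{s(z)}\|_F .\tag{4}$$

By (2), the functions $\phi_i\circ s$ generate the analytic ideal sheaf of $I$ on a small ball around $\zeta$. The sections of this sheaf form a closed space of holomorphic functions. By Cartan's Theorem B and the open mapping theorem, each $f\in I$ can be written there as
$$f=\sum_if_i\cdot(\phi_i\circ s),$$
with $f_i$ holomorphic and $|f_i|\le C\|f\|_H$ on a fixed smaller ball.

Restrict this identity to $\zeta+W$. Since $\phi_i\perp\mathcal M_0I_W$, we get $f_i(\zeta)=(\phi_i|\pi_\zeta f)_F$. By (3),
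$$(\mathcal K_z-\Theta_\zeta k_{s(z)}\,|\,f)_H=\sum_i\big(f_i(z)-f_i(\zeta)\big)\phi_i(s(z)).$$
Cauchy's estimates give (4).

The map $\Theta_\zeta$ is injective on a finite-dimensional space, and $s(\zeta+w)=w$. So by (4), the limits of $\mathbb C\mathcal K_z$ are the images under $\Theta_\zeta$ of the limits of $\mathbb Ck_w$ as $w\to0$. The span of the latter is $K_W$-invariant, hence is a sum of some of the $P_W^\alpha$. By compactness of projective space, $P_W^\alpha$ occurs exactly when
$$\limsup_{w\to0}\frac{\mathcal E_W^\alpha(w,w)}{\sum_{\beta\in A_\ell}\mathcal E_W^\beta(w,w)}>0.\tag{5}$$

By density we may take $w$ of full rank, with singular values $\tau_1\ge\dots\ge\tau_{r-\ell}>0$. We claim that
$$\mathcal E_W^\beta(w,w)\asymp\tau^{2\beta}.$$
By invariance, assume $w=\sum\tau_ie_{\ell+i}$. The lower bound follows from $N_W^\beta(w)=\tau^\beta$. For the upper bound, apply Lemma 2(1) in $W$ to each partial sum of the frame. It shows that every monomial $\tau^m$ occurring in $p(w)$, for $p\in P_W^\beta$, satisfies
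$$m_1+\dots+m_j\le\beta_1+\dots+\beta_j\quad\text{for all }j.$$
Since also $|m|=|\beta|$, we get $\tau^m\le\tau^\beta$. This proves the claim.

Put $t_i=-\log\tau_i$. Then (5) says that, for some $C$, the coordinate $t_1$ is unbounded on the polyhedron
$$\{t:\ 0\le t_1\le\dots\le t_{r-\ell},\quad t\cdot\alpha\le t\cdot\beta+C\ \text{ for all }\beta\in A_\ell\}.$$
This holds exactly when the recession cone, obtained by setting $C=0$, contains a vector with $t_1>0$. That is the condition that $\alpha$ be exposed. ∎

## 6. Proof of Theorem D

In this section $\|\cdot\|$ without a subscript is the Bergman norm, and $\nu$ ranges over all partitions with at most $r$ parts.

For $x>0$ we have $(x)_m/m!\asymp(1+m)^{x-1}$. By (1) and (F4), both $h(\mu)/\prod\mu_j!$ and $(\sigma)_\mu/\prod\mu_j!$ are therefore subexponential when $\sigma>\frac a2(r-1)$. This justifies the examples of tempered modules in §1. It also shows that $\|N^\mu\|^2=h(\mu)/(\sigma_0)_\mu$ is subexponential. So for each $\lambda$ there is $c_\lambda>0$ with
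$$\|N^{\nu+\lambda}\|\ge c_\lambda\|N^\nu\|\quad\text{for all }\nu.\tag{6}$$
Finally, since $H$ is tempered,
$$\|f\|_H=\theta_\mu\|f\|\quad(f\in P^\mu,\ \mu\in S),\qquad\text{with }\theta\text{ subexponential}.\tag{7}$$

### Closed range

We reduce the problem to finitely many finite-dimensional ones. Put $\mathcal C(X)=(I\otimes X)^{B_u}$. Choose a basis of $X$ in which $B_u$ is upper unitriangular. Then the last nonzero coordinate of any element of $\mathcal C(X)$ belongs to $P^{B_u}=\mathbb C[N_1,\dots,N_r]$.

**Lemma 3.** There are finitely many finite-dimensional subspaces $G\subset\mathcal C(X)$ such that every weight space of $\mathcal C(X)$ equals $N^\nu G$ for one of them and some $\nu$.

*Proof.* Filter $\mathcal C(X)$ by the position of the last nonzero coordinate. The successive quotients embed in the noetherian ring $P^{B_u}$. So $\mathcal C(X)$ is generated over this ring by finitely many weight vectors $g_1,\dots,g_m$.

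Since the weights of the $N_j$ are independent, a given weight space is spanned by vectors $N^{\nu^j}g_j$, one for each $j$ in some subset of $\{1,\dots,m\}$. The Laurent monomials $N^{\nu^i}/N^{\nu^j}$ are determined by the weights of $g_i$ and $g_j$. Factor out the greatest common divisor of the monomials $N^{\nu^j}$. The remaining space depends only on the subset. ∎

Fix $\lambda^0\in S$ and put $\omega(\nu)=\theta_{\nu+\lambda^0}\|N^\nu\|$.

**Lemma 4.** If $G\subset\mathcal C(X)$ is finite-dimensional, then $\|N^\nu g\|_H\asymp\omega(\nu)\|g\|$, uniformly in $\nu$ and $g\in G$.

*Proof.* The seminorms $q_\nu(g)=\|N^\nu g\|/\|N^\nu\|$ are all bounded by $\sup_D|g|$. Hence $q=\inf_\nu q_\nu$ is continuous on $G$.

Let $g\ne0$, and write its last nonzero coordinate as $\sum b_\lambda N^\lambda$. Choose $\lambda$ with $b_\lambda\neq0$. Orthogonality of the $K$-types gives
$$\|N^\nu g\|\ge C^{-1}|b_\lambda|\,\|N^{\nu+\lambda}\|,$$
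where $C$ depends only on the basis of $X$. By (6), $q(g)>0$. Compactness of the unit sphere of $G$ now gives $\|N^\nu g\|\asymp\|N^\nu\|\,\|g\|$.

By (F3), every type $\mu$ occurring in a coordinate of $N^\nu g$ satisfies $\mu\supseteq\nu$ and $|\mu|\le|\nu|+\deg g$. Thus $|\mu-(\nu+\lambda^0)|$ is bounded, and (7) finishes the proof. ∎

Now let $M$ be equivariant, so that it maps $\mathcal C(X)$ into $\mathcal C(Y)$. Let $f=N^\nu g$ lie in a weight space $N^\nu G$ from Lemma 3. Since $G$ is finite-dimensional, there is $g'\in G$ with $Mg'=Mg$ and $\|g'\|\le C_G\|Mg\|$. Put $f'=N^\nu g'$, so that $Mf'=Mf$. Lemma 4, applied to $G$ and to $MG$, gives
$$\|f'\|_H\lesssim\omega(\nu)\|g'\|\lesssim\omega(\nu)\|Mg\|\lesssim\|Mf\|_H .$$
The constants are uniform because only finitely many $G$ occur.

The isotypic components of $I\otimes X$ are finite-dimensional by Lemma 3, so they are also those of $H\otimes X$. On each of them, $M$ is the tensor product of its restriction to the highest weight space with an identity operator. Hence $M$ is bounded below on $(\ker M)^\perp$. This proves part 1.

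### Koszul homology in the Bergman norm

Let $\overline I$ be the closure of $I$ in $L_a^2$. We compare Koszul homology with a resolution, as in [Gr]. Take a finite graded $K$-equivariant free resolution $P\otimes X_\bullet\to I$ and complete it:
$$0\to L_a^2\otimes X_n\to\dots\to L_a^2\otimes X_0\to\overline I\to0 .$$
All ranges are closed, by part 1 for $L_a^2$. Every cycle is the norm-convergent sum of its homogeneous components. These are polynomial cycles, hence boundaries. So the completed complex is exact.

By (F5), the inclusion $P\to L_a^2$ induces an isomorphism on Koszul homology at $\zeta$. Split both resolutions into short exact sequences and apply the five lemma successively, starting at the left end. This gives
$$H_i(T-\zeta;\overline I)\cong H_i(T-\zeta;I)=\operatorname{Tor}_i^P(I,\mathbb C_\zeta).\tag{8}$$

### Passing to a tempered norm

We use an exponential decay argument of Combes–Thomas type [CT]. Let $\partial$ be the Koszul differential of $T-\zeta$ on $\overline I\otimes\Lambda E^*$. By (8) its homology is finite-dimensional, so its range is closed. Hence the nonzero spectrum of $\Box=\partial\partial^*+\partial^*\partial$ is bounded away from zero.

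Let $\Pi$ be the finite rank projection onto $\ker\Box$, and put $\Gamma=\partial^*\Box^{-1}(1-\Pi)$. Then
$$\partial\Gamma+\Gamma\partial=1-\Pi,\qquad\Pi^2=\Pi,\qquad\partial\Pi=\Pi\partial=0.\tag{9}$$

For $x\in\mathbb R^r$, let the unitary $\mathsf R_x$ act on $P^\mu\otimes\Lambda E^*$ by $e^{ix\cdot\mu}$. Let $\mathcal A$ consist of the bounded operators $Z$ for which the periodic function $x\mapsto\mathsf R_xZ\mathsf R_{-x}$ is real analytic in norm. This is a $*$-algebra closed under holomorphic functional calculus.

By (F3), multiplication by a linear form adds one box to the type. So $\mathsf R_x\partial\mathsf R_{-x}$ is a trigonometric polynomial. Therefore $\partial$, $\Pi$ and $\Gamma$ belong to $\mathcal A$.

For $Z\in\mathcal A$ and $m\in\mathbb Z^r$, the Fourier coefficient $Z_m$ maps type $\mu$ to type $\mu+m$. Analyticity gives $\|Z_m\|\le Ce^{-\eta|m|}$ for some $\eta>0$. Since $Z_m$ maps orthogonal types to orthogonal types, (7) gives
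$$\|Z_m\|_H\le C_\varepsilon e^{\varepsilon|m|}\|Z_m\| .$$
Taking $\varepsilon<\eta$, we see that $Z_H=\sum_mZ_m$ converges absolutely as an operator on $H\otimes\Lambda E^*$. By Cauchy products, $Z\mapsto Z_H$ is a unital algebra homomorphism. Also $\partial_H$ is the Koszul differential for $H$.

Thus (9) holds for $\partial_H,\Gamma_H,\Pi_H$, and the Koszul homology of $H$ is isomorphic to the range of $\Pi_H$. The operators $\Pi$ and $\Pi_H$ preserve the exterior degree and have the same block matrix with respect to the $K$-types. The rank of a bounded operator is the supremum of the ranks of its finite block truncations. So $\Pi$ and $\Pi_H$ have the same rank in each exterior degree. Together with (8) and Theorem A, this proves part 2. ∎

Some hypothesis on the norm is needed in Theorem D. On the disc, take the weighted shift with weight $1/k$ at position $2^k$ for $k\ge1$, and weight $1$ elsewhere. It defines a module as in §1, but its range is not closed.

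## 7. Applications

### Determinantal ideals

For $n_1\ge\dots\ge n_r\ge0$, let $\mathcal M^{(\mathbf n)}$ consist of the polynomials that, for each $j$, vanish to order at least $n_j$ at all points of rank less than $j$. Put $\gamma_j(\mu)=\sum_{i\ge j}\mu_i$. By [U4, Theorem 3.1], the types of this ideal are given by $\gamma_j(\mu)\ge n_j$ for all $j$.

**Corollary.** Let $I=\mathcal M^{(\mathbf n)}$ and $\ell<r$. Then $\alpha\in A_\ell$ if and only if

* $\gamma_j(\alpha)\ge n_{\ell+j}$ for all $j$, and
* equality holds for some $j$ with $\alpha_j=\alpha_1$.

All these $\alpha$ are exposed. Hence the eigenspaces of $H$ are spanned by limits of kernel lines.

*Proof.* The first condition describes $S_\ell$, because the first $\ell$ rows may be taken arbitrarily long.

Let $\alpha\ne0$ be minimal, and remove a box from its last row of length $\alpha_1$. One of the inequalities must then fail, which gives the second condition. If $\alpha=0\in S_\ell$, the second condition holds with $j=1$.

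Conversely, suppose both conditions hold, with equality at $j$. Take $t=(1/j,\dots,1/j,1,\dots,1)$, with $1/j$ repeated $j$ times. For $\beta\in S_\ell$,
$$t\cdot\beta\ge\gamma_j(\beta)\ge n_{\ell+j}=t\cdot\alpha .$$
So $\alpha$ is exposed, and therefore minimal. ∎

For example, take $3\times3$ matrices. Let $H\subset\mathcal H_\sigma$ be the closure of the ideal of polynomials vanishing to second order on the matrices of rank at most one. At $\zeta=te_{11}$ with $0<t<1$, we have $A_1=\{(2,0),(1,1)\}$, so $\dim H_\zeta=9+1$. The eigenvectors and their norms are given by Theorem B with
$$F_{(2,0)}=\sigma(\sigma-1)\sum_{m\ge2}\frac{m-1}{m+1}\frac{(\sigma)_m}{m!}(tz_{11})^m,$$
$$F_{(1,1)}=(\sigma-1)(\sigma-2)\sum_{m\ge1}\frac{m}{m+2}\frac{(\sigma)_m}{m!}(tz_{11})^m .$$

### Eigenvectors that are not limits

Let $r=2$ and $I=J^{(3,0)}+J^{(2,2)}$. By Theorem B, $H_z=\mathbb C\mathcal K_z$ for $z\ne0$, while $H_0=P^{(3,0)}\oplus P^{(2,2)}$. The partition $(2,2)$ is not exposed, since $3t_1<2t_1+2t_2$ whenever $0<t_1\le t_2$. By Theorem C, the summand $P^{(2,2)}$ of $H_0$ is orthogonal to every limit of eigenvectors at nonzero points tending to the origin.
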